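\documentclass[1p,sort&compress,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\bs}{\mathbf s}
\newcommand{\su}{\mathrm{su}}
\newcommand{\e}{\mathrm e}
\newcommand{\iu}{\mathrm i}
\newcommand{\vep}{\varepsilon}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cs}{\operatorname{cs}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\begin{document}
\begin{frontmatter}
\title{Exponentially many levels and absence of Yangian multiplets\\ in Inozemtsev's elliptic spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finkel and Gonz\'alez-L\'opez found numerically, for up to $18$ spins, that Inozemtsev's elliptic chain has too many distinct levels to be equivalent to a vertex model of Haldane--Shastry type. They conjectured that this equivalence fails at every length. We prove the conjecture for the $\su(m)$ chain with $N\ge9$ sites, for all $m\ge2$ and all moduli $0<k<1$. We also show that for $N\ge4$ the eigenspaces are never sums of the border-strip multiplets of a Yangian extending the total spin. Our main result is quantitative: for odd $N$ and all but finitely many $k$, the spin $1/2$ chain has at least $3^{N/2-O(N/\log N)}$ distinct levels. This exceeds by an exponential factor the Fibonacci bound obeyed by all Yangian-invariant spin models. The proof rests on the fact that the chain is a free fermion system modulo $2$, and treats the interaction as a $2$-adically small perturbation. It also yields at least $3^{(N-1)/2}/2$ distinct levels for the Heisenberg chain when $N$ is a prime with primitive root $2$.
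\end{abstract}
\begin{keyword}
Spin chains with long-range interactions\sep Spectral degeneracy\sep Yangian symmetry\sep $2$-adic perturbation theory
\end{keyword}
\end{frontmatter}
\numberwithin{equation}{section}

\section{Introduction}

The inverse-square spin chain discovered by Haldane~\cite{Ha88} and Shastry~\cite{Sh88} has an exceptionally degenerate spectrum. Its Hamiltonian commutes with a Yangian for any finite number $N$ of spins~\cite{HHTBP92,BGHP93}, and its states fall into Yangian multiplets labeled by motifs, or equivalently by border strips~\cite{KKN97}. As a consequence, the energies of the Haldane--Shastry (HS) chain and their multiplicities are those of a one-dimensional classical vertex model~\cite{BBH10}.

Inozemtsev's elliptic chain~\cite{In90} interpolates between the HS and Heisenberg chains, and has been studied in connection with planar $\mathcal N=4$ gauge theory~\cite{SS04}. Its integrability, long an open problem, was established by Chalykh~\cite{Ch24}, who constructed commuting charges from elliptic Dunkl operators. Its Bethe ansatz is analyzed in Ref.~\cite{KL22}. These results do not say how degenerate the Hamiltonian itself is. The same distinction arises for the Heisenberg chain. There the full family of commuting charges is known to separate the spin multiplets~\cite{MTV09}, but this does not bound the number $\ell$ of distinct energies from below.

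The question was taken up by Finkel and Gonz\'alez-L\'opez~\cite{FG14}. They noted that a spin $1/2$ vertex model of HS type has at most $F_{N+1}$ levels, $F_{N+1}$ being a Fibonacci number, and found by numerical diagonalization that Inozemtsev's chain violates this bound for $10\le N\le18$. Their data indicated that the violation grows rapidly with $N$, and led them to expect that the chain is not equivalent to a vertex model at any length. In Ref.~\cite{FG15} they extended the bound to all ``Yangian-invariant spin models'', in which the energy is an arbitrary function of the motif. They also extended the numerical test, reaching $N=12$ for $\su(3)$. It has been observed as well that the Yangian generators of the infinite chain fail to be conserved on the finite one~\cite{SS04}. As far as we know, no proof for general $N$ has been given, and no exponential lower bound on $\ell$ is available for either the Inozemtsev or the Heisenberg chain.

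In this paper we shall replace this numerical evidence by theorems. Our main result (Theorem~\ref{thm.main}) is that, for odd $N$ and all but finitely many values of the modulus $k$,
\begin{equation}\label{intro}
\ell\ge 3^{(N-1)/2}\,2^{-c(N)}\,,
\end{equation}
where $c(N)=O(N/\log N)$ is an explicit arithmetic function. Thus $\ell$ grows at least like $1.732^N$, whereas $F_{N+1}$ grows like $1.618^N$. When $c(N)=1$ the same bound holds for the Heisenberg chain (Theorem~\ref{thm.He}). A second, independent argument settles the vertex model conjecture for every $k\in(0,1)$, every $m\ge2$ and every $N\ge9$, even or odd. It also excludes border-strip multiplets compatible with the total spin for all $N\ge4$ (Theorem~\ref{thm.vertex}).

The proof of~\eqref{intro} is arithmetic and does not use the Bethe ansatz. It is classical that the matrices describing hard-core bosons and fermions on a graph differ only by signs (see, e.g., \cite{AGRR07}). They therefore agree modulo $2$, a reduction that also appears in recent work on critical groups of token graphs~\cite{Tok26}. In our case the fermionic model is the $\su(1|1)$ elliptic chain solved in Ref.~\cite{FG14b}. Its spectrum modulo $2$ accounts for only $2^{(N-1)/2}$ levels, which is not enough. The new step is to work modulo $4$. We shall see that first-order degenerate perturbation theory, with $2$ as the small parameter, can be carried out exactly on a family of $3^{(N-1)/2}$ multiplets and lifts almost all of their degeneracy.

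The paper is organized as follows. Section~\ref{sec.chain} introduces the chain and the motif description of vertex models. In Section~\ref{sec.deg} we prove the bound~\eqref{intro} and its analog for the Heisenberg chain. In Section~\ref{sec.vertex} we identify the three lowest levels and deduce that no vertex model reproduces them. Section~\ref{sec.conc} contains our conclusions and lists what remains open. Three appendices collect the required facts on elliptic functions, two algebraic lemmas, and the estimate for $c(N)$.

\section{The spin chain}\label{sec.chain}

Let $S_{ij}$ be the operator exchanging the $i$-th and $j$-th factors of $\Sigma=(\CC^m)^{\otimes N}$. Given couplings $J_d=J_{-d}$, indexed by the nonzero elements of $\ZZ_N=\ZZ/N\ZZ$, we write
\begin{equation}\label{HJ}
H[J]=\sum_{1\le i<j\le N}J_{i-j}\,(1-S_{ij})\,.
\end{equation}
In the normalization of Ref.~\cite{FG14}, Inozemtsev's chain is
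\begin{equation}\label{cH}
\cH=\frac12\,H[h]\,,\qquad h_d=\sn^{-2}\biggl(\frac{2Kd}N\biggr)\,,
\end{equation}
where $\sn$ has modulus $k\in(0,1)$ and quarter-periods $K$, $\iu K'$. Setting $k=0$ gives the HS chain, while $h_d\to1$ as $k\to1$. The Heisenberg chain is $H[J]$ with $J_{\pm1}=1$ and all other couplings zero.

By Schur--Weyl duality $\Sigma=\bigoplus_\lambda V_\lambda\otimes Y_\lambda$. Here $\lambda$ runs over the partitions of $N$ with at most $m$ parts, and $V_\lambda$, $Y_\lambda$ are the corresponding irreducible modules of $\su(m)$ and of the symmetric group. The operator $H[J]$ acts only on $Y_\lambda$, which does not depend on $m$. In particular, every level of the $\su(2)$ chain is a level of the $\su(m)$ chain. On $Y_{(N)}$ the energy is zero, and on $Y_{(N-1,1)}$ the eigenvalues are the one-magnon energies
\begin{equation}\label{magnon}
\vep_p=\sum_{d=1}^{N-1}J_d\biggl(1-\cos\frac{2\pi pd}N\biggr)\,,\qquad p=1,\dots,N-1\,.
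\end{equation}

The operator $C=H[1]$ acts on $Y_\lambda$ as $\binom N2$ minus the sum of the contents of $\lambda$. This number decreases along the dominance order, and equals $j(N+1-j)$ for $\lambda=(N-j,j)$. Hence, for $N\ge4$,
\begin{equation}\label{Cas}
C\ge2(N-1)\quad\text{on }Y_\lambda\,,\qquad \lambda\ne(N),\,(N-1,1)\,.
\end{equation}

We shall use two representations of the couplings, both derived in~\ref{app.ell}. The first one is
\begin{equation}\label{hyp}
h_d=\alpha+\frac{\pi^2}{K'^2}\,\eta_d(x)\,,\qquad
\eta_d(x)=\sum_{r\in d+N\ZZ}\frac{x^{|r|}}{(1-x^{|r|})^2}\,,
\end{equation}
where $\alpha$ does not depend on $d$ and $x=\e^{-2\pi K/(NK')}$. The map $k\mapsto x$ is a bijection of $(0,1)$. Each $\eta_d$ is a power series with \emph{integer} coefficients, convergent for $|x|<1$, and
\begin{equation}\label{lead}
\eta_d(x)=x^d+O(x^{d+1})\,,\qquad 1\le d<N/2\,.
\end{equation}
The second representation is
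\begin{equation}\label{trig}
h_d=\frac{a}{\sin^2(\pi d/N)}+g_d\,,\qquad \frac23\,\beta<g_d\le\beta\,,
\end{equation}
where $a=(\pi/2K)^2$ and $\beta=1-a>0$.

\subsection{Motifs and vertex models}

The \emph{motif} of a word $\bs\in\{1,\dots,m\}^N$ is its descent set $\delta(\bs)=\{i:s_i>s_{i+1}\}$. The vertex model with real dispersion relation $\cE$ has the $m^N$ energies
\begin{equation}\label{vertex}
E_{\bs}=\sum_{i\in\delta(\bs)}\cE(i)\,.
\end{equation}
For $\cE(i)=i(N-i)$ these are the eigenvalues of the HS chain, with the correct multiplicities~\cite{BBH10}.

To each motif $\delta$ there corresponds a border-strip module $U_\delta$ of the Yangian. Its $\su(m)$ character is the sum of the monomials $y_{s_1}\cdots y_{s_N}$ over the words with $\delta(\bs)=\delta$~\cite{KKN97}. A word whose only possible descent is $i$ consists of two nondecreasing words, of lengths $i$ and $N-i$. By Pieri's rule we thus have the isomorphisms of $\su(m)$ modules
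\begin{equation}\label{Pieri}
U_\emptyset\cong V_{(N)}\,,\qquad U_{\{i\}}\cong\bigoplus_{j=1}^{\min(i,N-i)}V_{(N-j,j)}\,.
\end{equation}

Following Ref.~\cite{FG15}, we call a Hamiltonian a \emph{Yangian-invariant spin model} if $\Sigma=\bigoplus_\delta U_\delta$, with each motif occurring once, and the Hamiltonian is a scalar on each summand. Such a model cannot have more levels than there are motifs, and neither can the vertex model~\eqref{vertex}. For $m=2$ a motif contains no two consecutive integers, so that in both cases
\begin{equation}\label{Fib}
\ell\le F_{N+1}\qquad(F_1=F_2=1)\,.
\end{equation}

\section{Average degeneracy}\label{sec.deg}

Throughout this section $m=2$ and $N=2n+1\ge3$ is odd. The nonzero elements of $\ZZ_N$ form $n$ classes $\{\pm d\}$, which are permuted by $d\mapsto2d$. We denote by $c(N)$ the number of cycles of this permutation. We have $c(N)=1$ for $N=3,5,7,11,13,19,23,29,\dots$, and in particular for every prime with primitive root $2$. In general, as shown in~\ref{app.cycles},
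\begin{equation}\label{cN}
c(N)\le23+\frac n7\,,\qquad c(N)=O(N/\log N)\,.
\end{equation}

\begin{thm}\label{thm.main}
For each odd $N=2n+1$ there is a finite set of algebraic numbers such that, for every $k\in(0,1)$ outside this set, the spin $1/2$ chain~\eqref{cH} has the following properties.
\begin{enumerate}
\item[(i)] No level contains multiplets of two different total spins.
\item[(ii)] For each $j=0,\dots,n$, at least $2^j\binom nj$ of the multiplets of spin $N/2-j$ lie in levels made up of at most $2^{c(N)}$ multiplets.
\end{enumerate}
In particular, the number of distinct levels satisfies
\begin{equation}\label{main}
\ell\ge3^n\,2^{-c(N)}\,.
\end{equation}
\end{thm}

The theorem applies, for instance, to every transcendental $k$. The bound~\eqref{main} carries over to all $m\ge2$.

\begin{cor}\label{cor.main}
Under the same assumptions, the average degeneracy $\bar d=2^N/\ell$ satisfies
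\[
\bar d\le\bigl(2/\sqrt3\,\bigr)^{N+O(N/\log N)}\,,
\]
and is thus exponentially smaller than the minimum $2^N/F_{N+1}$ allowed by~\eqref{Fib}. Moreover, $\ell>F_{N+1}$ for all odd $N>900$, and for all $N\ge19$ with $c(N)=1$. For these $N$ and $k$ the chain is not isospectral to any Yangian-invariant spin model.
\end{cor}

\begin{proof}
The first statement follows from~\eqref{cN}, \eqref{main} and the inequality $\sqrt3>\varphi$, where $\varphi$ is the golden ratio. For the second one, $F_{2n+2}<\varphi^{2n+2}/\sqrt5$ gives $\log_2F_{N+1}<1.389\,n+0.23$. On the other hand, $\log_2\ell>1.442\,n-23$, which is larger for $n\ge450$. Finally, if $c(N)=1$ it suffices to note that $3^9/2>6765=F_{20}$ and $F_{r+2}\le3F_r$.
\end{proof}

We shall first regard the couplings as formal power series in $x$ and study the eigenvalues $2$-adically. We return to real values of $k$ in Subsection~\ref{sec.proof}.

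\subsection{Free fermions modulo $2$}

Let $\omega$ be a primitive $N$-th root of unity in an algebraic closure of the $2$-adic numbers, and let $\mathcal O$ be the ring it generates over the $2$-adic integers. Since $N$ is odd, $\mathcal O$ is a discrete valuation ring with maximal ideal $2\mathcal O$. Its residue field $\FF$ has characteristic $2$, and $\omega$ still has order $N$ in $\FF$. Let $R$ be the localization of $\mathcal O[[x]]$ at the prime ideal generated by $2$. This is a discrete valuation ring containing $\ZZ[[x]]$, with maximal ideal $2R$ and residue field $\FF((x))$.

We extend the valuation to an algebraic closure $\Omega$ of the field of fractions of $R$, and write $u\equiv v$ when $u-v$ has positive valuation. For elements of $R$ this just means congruence modulo $2$.

Take couplings $J_1,\dots,J_n\in R$ and put $H=H[J]$. Let $W_M$ be the free $R$-module spanned by the basis states with $M$ reversed spins. Let $\chi_j(t)$ be the characteristic polynomial of $H$ on $Y_{(N-j,j)}$, whose roots are the energies of the multiplets of spin $N/2-j$. By the $\su(2)$ symmetry,
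\begin{equation}\label{chi}
\det\bigl(t-H|_{W_M}\bigr)=\prod_{j=0}^{\min(M,N-M)}\chi_j(t)\,.
\end{equation}
In particular, the coefficients of the $\chi_j$ are integer polynomials in the couplings.

We now perform a Jordan--Wigner transformation. The state with reversed spins at $i_1<\dots<i_M$ is identified with $c^\dagger_{i_1}\cdots c^\dagger_{i_M}|0\rangle$, where the $c_i=c_{i+N}$ are fermion operators, and we set $\hat n_i=c_i^\dagger c_i$. For $i<j$,
\begin{equation}\label{JW}
1-S_{ij}=\hat n_i+\hat n_j-2\hat n_i\hat n_j-(c_i^\dagger c_j+c_j^\dagger c_i)(-1)^{\nu}\,,
\end{equation}
where $\nu$ counts the particles strictly between $i$ and $j$. Each pair of sites can be written in exactly one way as $\{i,i+d\}$, with $i\in\ZZ_N$ and $1\le d\le n$. Hence, for every $M$,
\[
H\equiv H_0\,,\qquad H_0=\sum_{d=1}^nJ_d\sum_{i\in\ZZ_N}(c_i^\dagger-c_{i+d}^\dagger)(c_i-c_{i+d})\,.
\]

Suppose now that $M$ is odd. When a particle hops, the number of remaining particles is even, so $\nu$ may be counted along either of the two arcs joining the sites. Since $(-1)^\nu$ equals $1-2\nu$ modulo $4$, we obtain
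\begin{equation}\label{HV}
H=H_0+2V\,,\qquad V\equiv\sum_{d=1}^nJ_dV_d\qquad(M\text{ odd})\,,
\end{equation}
where
\begin{equation}\label{Vd}
V_d=\sum_{i\in\ZZ_N}\Bigl[\hat n_i\hat n_{i+d}+(c_i^\dagger c_{i+d}+c_{i+d}^\dagger c_i)\sum_{l=1}^{d-1}\hat n_{i+l}\Bigr]\,.
\end{equation}
The nonlocal string has thus been reduced to a translation-invariant two-body interaction.

As $N$ is a unit in $R$, we can introduce the canonical Fourier modes
\[
\gamma_p^\dagger=\sum_{j\in\ZZ_N}\omega^{pj}c_j^\dagger\,,\qquad
\gamma_p=\frac1N\sum_{j\in\ZZ_N}\omega^{-pj}c_j\,,\qquad p\in\ZZ_N\,.
\]
The states $|P\rangle=\prod_{p\in P}\gamma_p^\dagger|0\rangle$, where $P\subset\ZZ_N$ has $M$ elements, form an $R$-basis of $W_M$. In this basis $H_0$ is diagonal:
\[
H_0|P\rangle=\sum_{p\in P}\vep(p)\,|P\rangle\,,\qquad
\vep(p)=\sum_{d=1}^nJ_d\,(2-\omega^{pd}-\omega^{-pd})\,.
\]
Note that $\vep(0)=0$ and $\vep(-p)=\vep(p)$.

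For $A\subset\{1,\dots,n\}$ and $d\in\ZZ_N$ we define
\[
e_A=\sum_{p\in A}\vep(p)\in R\,,\qquad
\sigma_d(A)=\sum_{p\in A}(\omega^{pd}+\omega^{-pd})\in\FF\,.
\]
We then have
\begin{equation}\label{sigma}
e_A\equiv\sum_{d=1}^nJ_d\,\sigma_d(A)\,,\qquad
\sigma_0=0\,,\quad\sigma_{-d}=\sigma_d\,,\quad\sigma_{2d}=\sigma_d^2\,.
\end{equation}
The function $d\mapsto\sigma_d(A)$ is the discrete Fourier transform over $\FF$ of the indicator of $A\cup(-A)$. Consequently, \emph{the values $\sigma_1(A),\dots,\sigma_n(A)$ determine $A$}.

Given $P\subset\ZZ_N$, let $A(P)$ be the set of $p\in\{1,\dots,n\}$ such that exactly one of $\pm p$ lies in $P$. A doubly occupied class contributes $2\vep(p)\equiv0$ to the energy. Therefore, for every $M$,
\begin{equation}\label{mod2}
\det\bigl(t-H|_{W_M}\bigr)\equiv\prod_{|P|=M}\bigl(t-e_{A(P)}\bigr)\,,
\end{equation}
the congruence being understood coefficientwise.

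\subsection{The first-order splitting}

For $A\subset\{1,\dots,n\}$, let $\cP_A$ be the family of the $2^{|A|}$ sets obtained by choosing one of $\pm p$ for each $p\in A$, and adjoining $0$ if $|A|$ is even. All of these sets have odd cardinality. For $P\in\cP_A$ we put
\begin{equation}\label{vP}
\rho_d=\sum_{p\in P}\omega^{pd}\,,\qquad v_P=\sum_{d=1}^nJ_d\,(1+\rho_d\,\rho_{-d})\,.
\end{equation}

\begin{prop}\label{prop.split}
Assume that the $2^n$ elements $e_A$ are pairwise incongruent, and let $|A|=j$. Then exactly $2^j$ roots of $\chi_j$, counted with multiplicity, are congruent to $e_A$. They can be labeled by the sets $P\in\cP_A$ in such a way that
\begin{equation}\label{EP}
E_P=e_A+2z_P\,,\qquad z_P\equiv v_P\,.
\end{equation}
Moreover, if $P'$ is obtained from $P$ by reversing the signs chosen for the elements of $A'\subset A$, then
\begin{equation}\label{diff}
v_P-v_{P'}\equiv\sum_{d=1}^nJ_d\,\sigma_d(A')\,\sigma_d(A\setminus A')\,.
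\end{equation}
\end{prop}

\begin{proof}
By~\eqref{mod2} and the assumption, the number of eigenvalues on $W_M$ congruent to $e_A$ equals the number of sets $P$ with $|P|=M$ and $A(P)=A$. This number is $0$ for $M<j$, and $2^j$ for both $M=j$ and $M=j+1$. It follows from~\eqref{chi} that $\chi_j$ has exactly $2^j$ such roots, and that these are all the eigenvalues congruent to $e_A$ on $W_j$ and on $W_{j+1}$. We may thus compute them on $W_M$ with $M\in\{j,j+1\}$ odd, where~\eqref{HV} holds.

For this $M$, the sets with $A(P)=A$ are precisely those in $\cP_A$. On the corresponding states $H_0$ is exactly equal to $e_A$, while its other diagonal entries are incongruent to $e_A$. By Lemma~\ref{lem.pert} in~\ref{app.alg}, Eq.~\eqref{EP} will follow if the block of $V$ indexed by $\cP_A$ is congruent to the diagonal matrix with entries $v_P$.

To compute this block, consider the operators
\[
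\begin{aligned}
T(u,w;w',u')&=\sum_{i\in\ZZ_N}c^\dagger_{i+u}c^\dagger_{i+w}c_{i+w'}c_{i+u'}\\
&=\frac1N\sum_{p+q=p'+q'}\omega^{p'u'+q'w'-pu-qw}\,\gamma_p^\dagger\gamma_q^\dagger\gamma_{q'}\gamma_{p'}\,,
\end{aligned}
\]
in terms of which
\[
V_d=T(0,d;d,0)+\sum_{l=1}^{d-1}\bigl[T(0,l;l,d)+T(d,l;l,0)\bigr]\,.
\]
Each $T$ changes at most two momenta and conserves their sum. To connect two different elements of $\cP_A$ it would have to reverse either a single momentum $p$, with $2p=0$, or two momenta $p,q$, with $2(p+q)=0$. Since $N$ is odd, this means $p=0$ or $q=-p$. Both are excluded by the definition of $\cP_A$, so the block is diagonal.

The diagonal entry of $T(u,w;w',u')$ on $|P\rangle$ is
\[
\frac1N\bigl(\rho_{u'-u}\,\rho_{w'-w}-\rho_{u'-w}\,\rho_{w'-u}\bigr)\,.
\]
As $N\equiv1$ and $\rho_0=M\equiv1$, the diagonal entry of $V_d$ is congruent to
\[
1+\rho_d\rho_{-d}+\sum_{l=1}^{d-1}(\rho_d+\rho_l\rho_{d-l})+\sum_{l=1}^{d-1}(\rho_{-d}+\rho_{-l}\rho_{l-d})\,.
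\]
In each of the two sums the terms $l$ and $d-l$ cancel modulo $2$. For even $d$ there remains a middle term $\rho_{\pm d}+\rho_{\pm d/2}^2$, which also vanishes modulo $2$, because squaring is additive in characteristic $2$. This proves~\eqref{EP}.

Finally, write $\rho_d=\xi_d+\zeta_d$, where $\xi_d$ is the contribution of the momenta to be reversed. For $P'$ the corresponding sum is $\xi_{-d}+\zeta_d$, and
\[
(\xi_d+\zeta_d)(\xi_{-d}+\zeta_{-d})-(\xi_{-d}+\zeta_d)(\xi_d+\zeta_{-d})=(\xi_d-\xi_{-d})(\zeta_{-d}-\zeta_d)\,.
\]
The two factors reduce modulo $2$ to $\sigma_d(A')$ and $\sigma_d(A\setminus A')$, since a zero momentum drops out of the second one. This establishes~\eqref{diff}.
\end{proof}

As an illustration, take the Heisenberg chain with $N=5$ and $A=\{1,2\}$. Then $e_A=5$, and $v_P$ is congruent to $\omega+\omega^{-1}$ for two of the four sets $P$ and to $\omega^2+\omega^{-2}$ for the other two. The numbers $5+2(\omega^d+\omega^{-d})$, $d=1,2$, are equal to $4\pm\sqrt5$. These are indeed the two doubly degenerate spin $1/2$ levels of the five-site ring.

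\subsection{Proof of Theorem~\ref{thm.main}}\label{sec.proof}

We begin with the formal couplings $J_d=\eta_d(x)\in\ZZ[[x]]$. By~\eqref{lead}, their reductions modulo $2$ are linearly independent over $\FF$. By~\eqref{sigma}, the residue of $e_A$ then determines every $\sigma_d(A)$, and hence $A$. Thus Proposition~\ref{prop.split} applies.

Let $|A|=j$ and $P\in\cP_A$. Any root of $\chi_j$ equal to $E_P$ is congruent to $e_A$. It is therefore of the form $E_{P'}$, with $P'\in\cP_A$ and $v_{P'}\equiv v_P$. By~\eqref{diff} and linear independence, the corresponding subset $A'\subset A$ satisfies
\[
\sigma_d(A')\,\sigma_d(A\setminus A')=0\,,\qquad d=1,\dots,n\,.
\]
Since $\sigma_d(A)=\sigma_d(A')+\sigma_d(A\setminus A')$, each $\sigma_d(A')$ equals either $0$ or $\sigma_d(A)$. By~\eqref{sigma}, the value of $\sigma_d(A')$ at one class $\{\pm d\}$ fixes its values on the whole cycle of this class under doubling. There are thus at most $2^{c(N)}$ possible functions $d\mapsto\sigma_d(A')$, and so at most $2^{c(N)}$ sets $A'$. Letting $A$ range over the $\binom nj$ subsets of size $j$, we conclude that
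\begin{itemize}
\item[$(*)$] at least $2^j\binom nj$ roots of $\chi_j$, counted with multiplicity, have multiplicity at most $2^{c(N)}$.
\end{itemize}

So far the roots lie in $\Omega$. We now apply Lemma~\ref{lem.spec} to the ring of integer power series convergent for $|x|<1$, which is contained in $R$. It shows that $(*)$ holds for the real matrix $H[\eta(x)]$ for all $x\in(0,1)$ outside a countable set. By~\eqref{hyp}, on each $Y_{(N-j,j)}$ the Hamiltonian $\cH$ differs from a nonzero multiple of $H[\eta(x)]$ by a scalar. Hence $(*)$ holds for the characteristic polynomials $\hat\chi_j$ of $\cH$ on these spaces, for all but countably many $k$.

To reduce the exceptional set to a finite one, consider the ring $\cA=\QQ[k^2,h_1,\dots,h_n]$ of real-analytic functions of $k\in(0,1)$. For odd $N$ the multiplication formula for $\sn$ expresses $\sn(Nu)/\sn u$ as a nonzero rational function of $\sn^2u$ with coefficients in $\ZZ[k^2]$. This quotient vanishes at $u=2Kd/N$, so each $h_d$ is algebraic over $\QQ(k^2)$. Any nonzero $\Delta\in\cA$ therefore satisfies a polynomial equation over $\QQ[k^2]$ with nonzero constant term. The zeros of $\Delta$ are zeros of this constant term, and so they are algebraic and finite in number.

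By Lemma~\ref{lem.spec} applied to $\cA$, the root multiplicities of each $\hat\chi_j$ are the same for all $k$ outside a finite set of algebraic numbers. By the previous step, these common multiplicities satisfy $(*)$.

Finally, $\cH\to C/2$ as $k\to1$, and the eigenvalues $j(N+1-j)$ of $C$ are distinct for $0\le j\le n$. Hence, for $j\ne j'$, the resultant of $\hat\chi_j$ and $\hat\chi_{j'}$ is a nonzero element of $\cA$. Discarding its zeros we obtain~(i), and then $(*)$ becomes~(ii). Summing over $j$,
\[
\ell\ge2^{-c(N)}\sum_{j=0}^n2^j\binom nj=3^n\,2^{-c(N)}\,.
\]
This completes the proof.\qed

\medskip
Other normalizations of the chain, including Inozemtsev's original one, differ from~\eqref{cH} by an overall factor and a constant added to the couplings. These only rescale and shift each spin sector. The bound~\eqref{main} thus holds in any normalization after dividing its right-hand side by $n+1$.

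\subsection{The Heisenberg chain}

When $c(N)=1$, a single coupling suffices to separate the levels.

\begin{thm}\label{thm.He}
Let $N=2n+1$ satisfy $c(N)=1$. Then the periodic spin $1/2$ Heisenberg chain with $N$ sites has at least $(3^n+1)/2$ distinct levels.
\end{thm}

\begin{proof}
Take $J_1=1$ and $J_2=\dots=J_n=0$, so that $e_A\equiv\sigma_1(A)$. As there is only one cycle, by~\eqref{sigma} the value $\sigma_1(A)$ determines all the $\sigma_d(A)$, and hence $A$. Thus Proposition~\ref{prop.split} applies, and $\sigma_1(A)=0$ only for $A=\emptyset$. By~\eqref{diff}, $v_P\equiv v_{P'}$ only if $A'=\emptyset$ or $A'=A$. Each nonempty $A$ therefore gives at least $2^{|A|-1}$ distinct eigenvalues in $\Omega$, and different sets $A$ give incongruent ones. Including $A=\emptyset$, we find at least $1+(3^n-1)/2$ of them. Since the characteristic polynomial has integer coefficients, it has as many distinct roots in $\CC$ as in $\Omega$.
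\end{proof}

Under the generalized Riemann hypothesis there are infinitely many primes with primitive root $2$~\cite{Ho67}. Theorem~\ref{thm.main} needs no such assumption, because the parameter $x$ provides the linear independence. For a different arithmetic study of the Heisenberg chain, concerned with the algebraic degree of its ground state energy, see Ref.~\cite{BM26}.

\section{Absence of a vertex model description}\label{sec.vertex}

We now allow any $m\ge2$, either parity of $N$ and \emph{every} $k\in(0,1)$. Instead of counting levels, we shall examine the bottom of the spectrum. It is convenient to work with $H[h]=2\cH$, whose one-magnon energies $\vep_p$ are given by~\eqref{magnon} with $J=h$. That the spectral gap is a one-magnon energy is a special case of a general theorem of Caputo, Liggett and Richthammer~\cite{CLR10}. We shall need the next level as well, together with the exact multiplicities, and shall obtain both directly.

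\begin{prop}\label{prop.low}
Let $N\ge4$, $m\ge2$ and $0<k<1$. The three lowest levels of $H[h]$ are $0<\vep_1<\vep_2$, and $\vep_2<2\vep_1$. The eigenspace of $0$ is $V_{(N)}$, and that of $\vep_1$ consists of two copies of $V_{(N-1,1)}$. The eigenspace of $\vep_2$ consists of two copies of $V_{(N-1,1)}$ if $N\ge5$, and of one copy if $N=4$.
\end{prop}

\begin{proof}
Clearly $\vep_p=\vep_{N-p}>0$. Setting $\theta=2\pi p/N$, from~\eqref{hyp} we obtain
\[
\vep_p=\alpha N+\frac{\pi^2}{K'^2}\sum_{s=1}^\infty s\sum_{r\in\ZZ}x^{s|r|}(1-\cos r\theta)\,.
\]
With $y=x^s$, the inner sum equals
\[
\frac{1+y}{1-y}-\frac{1-y^2}{1-2y\cos\theta+y^2}\,,
\]
which is strictly increasing for $0\le\theta\le\pi$. Hence $\vep_1<\vep_2<\dots<\vep_{\lfloor N/2\rfloor}$.

Let $H_{\mathrm{HS}}=H[\sin^{-2}(\pi d/N)]$. Its one-magnon energies are $2p(N-p)$, while those of $C$ are all equal to $N$. By~\eqref{trig},
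\begin{equation}\label{e2}
\vep_2\le4a(N-2)+\beta N<4a(N-1)+\tfrac43\,\beta N\le2\vep_1\,.
\end{equation}

It remains to show that $H[h]>\vep_2$ on $Y_\lambda$ for $\lambda\ne(N),(N-1,1)$. The spectrum of $H_{\mathrm{HS}}$ is given by~\eqref{vertex} with $\cE(i)=2i(N-i)$. The only motifs with energy below $4(N-2)$ are $\emptyset$, $\{1\}$ and $\{N-1\}$. By~\eqref{Pieri}, they account for $\dim V_{(N)}+2\dim V_{(N-1,1)}$ states. This number is exhausted by the ground states and the one-magnon multiplets with $p=1,N-1$. Thus $H_{\mathrm{HS}}\ge4(N-2)$ on all the remaining $Y_\lambda$. Since each $1-S_{ij}$ is nonnegative, Eqs.~\eqref{Cas}, \eqref{trig} and~\eqref{e2} show that on these spaces
\[
H[h]\ge aH_{\mathrm{HS}}+\bigl(\min_dg_d\bigr)\,C>4a(N-2)+\tfrac43\,\beta(N-1)\ge\vep_2\,,
\]
where the last step uses $N\ge4$.
\end{proof}

In the HS chain the magnons with $p=2,N-2$ share their level with two-magnon states. Proposition~\ref{prop.low} says that this degeneracy is lifted as soon as $k>0$, and is never restored. This is all that is needed for the next result.

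\begin{thm}\label{thm.vertex}
Let $m\ge2$ and $0<k<1$.
\begin{enumerate}
\item[(a)] If $N\ge4$, the chain~\eqref{cH} is not a Yangian-invariant spin model for any action of the Yangian whose $\su(m)$ subalgebra is the total spin.
\item[(b)] If $N\ge9$, there is no real dispersion relation $\cE$ for which the energies~\eqref{vertex} coincide, with multiplicities, with the spectrum of the chain~\eqref{cH}.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Otherwise the sum of the eigenspaces of $\vep_1$ and $\vep_2$ would be a direct sum of modules $U_\delta$ with distinct motifs. By Proposition~\ref{prop.low}, this space contains at least three copies of $V_{(N-1,1)}$ and nothing else. Now $V_{(N-1,1)}$ occurs $N-1$ times in $\Sigma$, and by~\eqref{Pieri} it occurs once in each $U_{\{i\}}$. It therefore occurs in no other $U_\delta$. For $2\le i\le N-2$ the module $U_{\{i\}}$ also contains $V_{(N-2,2)}$. Only $U_{\{1\}}$ and $U_{\{N-1\}}$ are left, and they supply just two copies. This is a contradiction.

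(b) After rescaling $\cE$, suppose that~\eqref{vertex} is the spectrum of $H[h]$. The words without descents already exhaust the ground level. Since each $\cE(i)$ is the energy of some other word, $\cE(i)\ge\vep_1$ for all $i$. Hence any word with two or more descents has energy at least $2\vep_1>\vep_2$, and the levels $\vep_1$, $\vep_2$ come only from motifs $\{i\}$.

Let $D_j=\dim V_{(N-j,j)}$. By~\eqref{Pieri}, the number of words with motif $\{i\}$ is
\[
r_i=D_1+\dots+D_{\min(i,N-i)}\,.
\]
By Proposition~\ref{prop.low}, there are two disjoint sets of indices on each of which the $r_i$ add up to $2D_1$. We have $r_i\ge D_1$, with equality only for $i=1,N-1$. Each of the two sets is thus either $\{1,N-1\}$ or a single index. It follows that $r_i=2D_1$ for some $i$ with $2\le i\le N-2$.

For $m=2$ this equation reads $i(N-i)=2(N-1)$, that is, $(i-2)(N-i-2)=2$, which forces $N=7$. For $m\ge3$ and $N\ge9$ the hook-content formula gives
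\[
\frac{D_2}{D_1}=\frac{mN(N-3)}{2(N-1)(N+m-2)}\ge\frac{3N(N-3)}{2(N^2-1)}>1\,,
\]
so that $r_i\ge D_1+D_2>2D_1$. In either case we reach a contradiction.
\end{proof}

The range in part~(a) is optimal. For $N\le3$ all the couplings are equal, and $\cH$ is a multiple of the HS Hamiltonian. Part~(b) makes no assumption on the symmetry content of the vertex model, and uses only its energies and their multiplicities.

\section{Conclusions}\label{sec.conc}

We have proved the conjecture of Ref.~\cite{FG14} that Inozemtsev's chain is not equivalent to a vertex model of HS type. The proof covers all $N\ge9$, all $m\ge2$ and all $k\in(0,1)$. For spin $1/2$, odd $N$ and all but finitely many $k$, we have also confirmed the stronger behavior suggested by the numerical data of Refs.~\cite{FG14,FG15}: the average degeneracy is exponentially smaller than that of any Yangian-invariant spin model. The only property of the couplings needed for the formal part of this argument is their linear independence modulo $2$. The method therefore applies to other translation-invariant chains, whether or not they are integrable.

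Our lower bound has three limitations. First, it requires $N$ to be odd, since for even $N$ the translation operator cannot be diagonalized in characteristic $2$. Second, we have not located the finite exceptional set, so the bound is not asserted for a prescribed algebraic modulus such as $k^2=1/2$. Third, we do not expect the growth rate $\sqrt3$ to be optimal, the natural guess for spin $1/2$ being $\ell=2^{N-o(N)}$. The multiplets that we have left out are those containing pairs of opposite momenta, on which the first-order perturbation is no longer diagonal. Treating them would also be a natural route to violating the generalized Fibonacci bounds of Ref.~\cite{FG15} for $m\ge3$, which the rate $\sqrt3$ does not reach.

\appendix

\section{Two representations of the couplings}\label{app.ell}

We use the standard identities (see~\cite[Chapters 22 and 23]{OLBC10} and~\cite{FG14})
\[
\sn^{-2}z=\wp(z;K,\iu K')+\frac13(1+k^2)\,,
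\]
\begin{equation}\label{wp}
\frac{\omega_1^2}{\pi^2}\,\wp(z;\omega_1,\omega_3)=-\frac1{12}+\frac14\sin^{-2}\frac{\pi z}{2\omega_1}+4\sum_{j=1}^\infty\frac{j\,q^{2j}}{1-q^{2j}}\sin^2\frac{j\pi z}{2\omega_1}\,.
\end{equation}
Here $q=\e^{\iu\pi\omega_3/\omega_1}$, and the series converges for $|\mathrm{Im}(z/\omega_1)|<2\,\mathrm{Im}(\omega_3/\omega_1)$. In what follows $z=2Kd/N$, with $1\le d\le N-1$.

Choosing $(\omega_1,\omega_3)=(-\iu K',K)$ we have $q^2=x^N$, and
\[
h_d=\frac{1+k^2}3+\frac{\pi^2}{K'^2}\biggl[\frac1{12}+\frac{x^d}{(1-x^d)^2}+\sum_{j=1}^\infty\frac{j\,\bigl(x^{j(N+d)}+x^{j(N-d)}-2x^{jN}\bigr)}{1-x^{jN}}\biggr]\,.
\]
Expanding the denominators $1-x^{jN}$ in geometric series and summing over $j$ gives~\eqref{hyp}.

Choosing instead $(\omega_1,\omega_3)=(K,\iu K')$, so that $0<q<1$, and setting $\theta=\pi d/N$, we find
\[
g_d=\frac{1+k^2-a}3+16a\sum_{j=1}^\infty\frac{j\,q^{2j}}{1-q^{2j}}\sin^2j\theta>\frac{1+k^2-a}3\,.
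\]
The integral defining $K$ shows that $\pi/2<K<\pi/(2\sqrt{1-k^2})$, or equivalently $1-k^2<a<1$. Hence $\beta>0$ and $g_d>2(1-a)/3$, which is the lower bound in~\eqref{trig}.

For the upper bound we may assume that $\theta\le\pi/2$. Since $\sn^{-2}z=1+\cs^2z$, we have
\[
g_d=\beta+\cs^2z-a\cot^2\theta\,.
\]
By the product formulas for the theta functions~\cite[Section 20.5]{OLBC10}, the function $\cs(2K\theta/\pi)\tan\theta$ is a positive constant times
\[
\prod_{j=1}^\infty\frac{1+2q^{2j}\cos2\theta+q^{4j}}{1-2q^{2j}\cos2\theta+q^{4j}}\,.
\]
It is therefore positive and decreasing on $(0,\pi/2)$, and it tends to $\pi/(2K)=\sqrt a$ as $\theta\to0$. Thus $\cs^2z\le a\cot^2\theta$, and so $g_d\le\beta$.

\section{Two algebraic lemmas}\label{app.alg}

The first lemma is first-order degenerate perturbation theory over the ring $R$ of Section~\ref{sec.deg}.

\begin{lem}\label{lem.pert}
Let $H=H_0+2V$, where $H_0$ and $V$ are square matrices over $R$ and $H_0$ is diagonal. Suppose that the diagonal entries of $H_0$ are equal to $e$ on a set of indices $I$, and incongruent to $e$ outside $I$. Suppose also that the block $V_{II}$ is congruent to a diagonal matrix with entries $v_i$. Then the eigenvalues of $H$ congruent to $e$, counted with multiplicity, are $e+2z_i$ $(i\in I)$, with $z_i\equiv v_i$.
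\end{lem}

\begin{proof}
Divide by $2$ the rows of $e+2z-H$ indexed by $I$. The resulting matrix has entries in $R[z]$ and is block triangular modulo $2$. Hence
\[
f(z)=2^{-|I|}\det(e+2z-H)\equiv u\prod_{i\in I}(z-v_i)\,,
\]
where $u$ is a unit. The roots of $f$ are the numbers $z_E=(E-e)/2$, where $E$ runs over the eigenvalues of $H$. Write $f$ as a constant times a product of linear factors, taking $z-z_E$ when $z_E$ has nonnegative valuation and $1-z/z_E\equiv1$ otherwise. This product has nonzero reduction, so the constant is a unit. Comparing the two reductions of $f$, we see that exactly $|I|$ of the $z_E$ have nonnegative valuation, and that they are congruent to the $v_i$. The corresponding eigenvalues are congruent to $e$. There are no others with this property, since $H\equiv H_0$.
\end{proof}

\begin{lem}\label{lem.spec}
Let $\cA$ be a ring of real-analytic functions on an interval, containing $\ZZ$, and let $\chi\in\cA[t]$ be monic. Let $\mu_r$ be the number of distinct roots of $\chi$ of multiplicity $r$ in any algebraically closed field containing $\cA$. Then there is a nonzero $\Delta\in\cA$ such that, at every point where $\Delta$ does not vanish, $\chi$ specializes to a polynomial with exactly $\mu_r$ distinct complex roots of multiplicity $r$, for all $r$.
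\end{lem}

\begin{proof}
The ring $\cA$ is an integral domain of characteristic zero. Over its field of fractions write $\chi=\prod_rf_r^{\,r}$, with the $f_r$ monic, squarefree and pairwise coprime. Then $\mu_r=\deg f_r$. It suffices to take for $\Delta$ the product of a common denominator of the coefficients of the $f_r$ and a numerator of the discriminant of $\prod_rf_r$.
\end{proof}

\section{The number of cycles of the doubling map}\label{app.cycles}

A class $\{\pm d\}$ in a cycle of length $t$ satisfies $(2^t-1)d=0$ or $(2^t+1)d=0$ in $\ZZ_N$. These equations have at most $2^t-2$ and $2^t$ nonzero solutions, respectively. There are thus at most $2^t-1$ such classes, and at most $\lfloor(2^t-1)/t\rfloor$ cycles of length $t$. As there are $n$ classes in all, for every positive integer $T$ we have
\[
c(N)\le\sum_{t=1}^T\biggl\lfloor\frac{2^t-1}t\biggr\rfloor+\frac n{T+1}\,.
\]
For $T=6$ the sum is $1+1+2+3+6+10=23$, which gives the first estimate in~\eqref{cN}. For $T=\lfloor\frac12\log_2N\rfloor$ the sum is at most $2\sqrt N$, which gives the second one.

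\end{document}
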